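\documentclass[oneside,reqno]{amsart}

\usepackage[totalheight=22.5 true cm, totalwidth=16 true cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ch}{\mathsf{X}^*}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\onto}{\twoheadrightarrow}

\title[A dimension count for the Gasch\"utz Lemma]{A dimension count for the Gasch\"utz Lemma and a short proof of the Riemann-Hilbert correspondence over countable fields}
\author{Claude}
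\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a countable algebraically closed field of characteristic zero. Bell and Wibmer recently proved that the regular singular differential equations over $k(x)$ with singularities in a given set $S$ have as their differential Galois group a free proalgebraic group on $|S|-1$ generators. We give a short proof that uses only classical results. It needs no generation theorems for simple groups and no specialization theorem for differential Galois groups. The same argument yields their Gasch\"utz Lemma for linear algebraic groups and their solution of regular singular differential embedding problems, over every algebraically closed field of characteristic zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a set of $d+1$ points on the Riemann sphere. The fundamental group of its complement is a free group of rank $d$, and the \emph{Riemann-Hilbert correspondence} identifies the representations of this group with the regular singular differential modules over $\C(x)$ whose singularities lie in $S$. Both categories make sense over any algebraically closed field $k$ of characteristic zero, although the monodromy functor between them does not. One may ask whether they are still equivalent.

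For $S\subseteq\PP^1(k)$, write $\Gamma_S$ for the differential Galois group of the family formed by the regular singular equations over $k(x)$ that have no singularity outside $S$. The question is then whether $\Gamma_S$ is a free proalgebraic group. It was raised in \cite{Wib24}. Extending work of Singer \cite{Sin93}, Serafini and Wibmer \cite{SW25} showed that every linear algebraic group with $|S|-1$ generators is a quotient of $\Gamma_S$. Bell and Wibmer then settled the question for countable $k$ \cite[Theorem 1.3]{BW26}. The purpose of this article is to give a simpler proof of their theorem.

\begin{theo}[Theorem \ref{theo: free}] \label{theo: free intro}
If $k$ is countable and $S$ is a non-empty subset of $\PP^1(k)$, finite or infinite, then $\Gamma_S$ is isomorphic to the free proalgebraic group on a set of cardinality $|S|-1$.
\end{theo}

The proof in \cite{BW26} passes through two results that hold without the countability assumption \cite[Theorems 1.4 and 1.5]{BW26}. We reprove these as well. Generation always refers to the Zariski topology.

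\begin{theo}[Theorem \ref{theo: Gaschuetz}, Gasch\"utz Lemma] \label{theo: Gaschuetz intro}
Let $G\onto H$ be a surjection of linear algebraic groups over $k$. If $G$ has a generating $d$-tuple, then every generating $d$-tuple of $H$ is the image of one of $G$.
\end{theo}

\begin{theo}[Theorem \ref{theo: embedding}] \label{theo: embedding intro}
Let $S\subseteq\PP^1(k)$ have $d+1$ elements and let $G\onto H$ be a surjection of linear algebraic groups over $k$. If $G$ has a generating $d$-tuple, then every surjection $\Gamma_S\onto H$ lifts to a surjection $\Gamma_S\onto G$.
\end{theo}

Under the differential Galois correspondence, Theorem \ref{theo: embedding intro} says that regular singular differential embedding problems can be solved by regular singular equations.

Most of the work in \cite{BW26} lies in two places. The first is Theorem \ref{theo: Gaschuetz intro}, which is proved separately for kernels that are vector groups, tori and semisimple groups. The semisimple case draws on \cite{SS70}, \cite{GS03} and \cite{BGGT12}. The second is the descent from $\C$ to $k$. It uses a specialization theorem of Feng \cite{Fen21} to control the number of generators. It also uses the specialization theorem of Feng and Wibmer \cite{FW22} for Picard-Vessiot rings, which in turn rests on the ideas of Hrushovski's algorithm \cite{Hru02} and on a variant of N\'eron's specialization theorem. None of these results is used here.

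\medskip

Our proof has two ingredients. The first is a dimension count that proves the Gasch\"utz Lemma over $\C$ without any structure theory. For finite groups, Gasch\"utz \cite{Gas55} showed that all generating $d$-tuples of $H$ have the same number of generating lifts. This can be seen by sorting the lifts according to the subgroup they generate. We replace cardinality by transcendence degree. If a generic lift of one generating tuple generates the subgroup $L$, then $L$ is also generated by a generic lift of any other generating tuple, and this forces $L=G$.

The second ingredient is the descent. We embed a countable field $k$ into $\C$ and approximate complex differential equations by equations over $k(x)$ in the ordinary topology. Generation is an open condition up to an obstruction in a torus, so approximation solves all embedding problems except those whose kernel is a torus. In that case we take an arbitrary lift and correct it by a cocycle. Differentials with simple poles on a covering of $\PP^1$ supply enough cocycles. The descent applies to the free proalgebraic group just as it does to $\Gamma_S$. Thus Theorems \ref{theo: Gaschuetz intro} and \ref{theo: embedding intro} both come from a single statement, Proposition \ref{prop: solve}. A back-and-forth argument then gives Theorem \ref{theo: free intro}.

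\medskip

Several ideas come from earlier work. The plan of combining a Gasch\"utz Lemma, the complex Riemann-Hilbert correspondence and embedding problems is that of Bell and Wibmer. So are the reduction of infinite $S$ to finite $S$ and the use of the infinite rank of $k^\times$ to deal with tori. The back-and-forth argument goes back to Iwasawa \cite{Iwa53} and was adapted to proalgebraic groups in \cite{Wib20}. That characters of the identity component are the obstruction to openness is a theme of \cite{Sin93} and \cite{Hru02}. Lemma \ref{lemma: open} is a form of this principle and, like Hrushovski's construction, it relies on Jordan's theorem. For its semisimple case see \cite[Theorem 4.1]{BGGT12} and \cite[Section 3.1]{BB26}. Specializing gauge transformations to preserve regular singularities follows \cite{SW25}. Gasch\"utz Lemmas for compact groups and for Lie groups are studied in \cite{CG18} and \cite{CV24}.

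Section \ref{sec: complex} contains the dimension count and the openness lemma. Section \ref{sec: marked} solves embedding problems under two abstract conditions and checks these for free proalgebraic groups. Section \ref{sec: regsing} checks them for $\Gamma_S$ and draws the conclusions.

\medskip

{\bf Notation:} The field $k$ is algebraically closed and has characteristic zero. Algebraic groups are linear, and a proalgebraic group is an affine group scheme. A \emph{quotient map}, written $\onto$, is a morphism that is injective on coordinate rings. The character group of $G$, written additively, is $\Ch(G)$.

We denote by $F$ the abstract free group of rank $d$. A tuple $g\in G(k)^d$ defines a homomorphism $F\to G(k)$, $w\mapsto w(g)$, and $\langle g\rangle$ is the Zariski closure of its image. The tuple \emph{generates} $G$ if $\langle g\rangle=G$. This property of $g$ is unaffected by an extension of $k$. We write $d(G)\leq d$ if $G$ has a generating $d$-tuple. For an algebraic group this holds for all large $d$ \cite[Lemma 5.13]{PS03}. Given $\phi\colon G\to H$, a \emph{lift} of a tuple $h$ is a tuple $g$ with $\phi(g)=h$.

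For an algebraic group $G$ with identity component $G^o$, the group $G^o/[G^o,G^o]$ is the product of a torus and a vector group. We let $G^u\leq G^o$ be the preimage of the vector group. Equivalently, $G^u$ is the common kernel of the characters of $G^o$. It is normal in $G$, and $G^o/G^u$ is a torus.

\section{The Gasch\"utz Lemma over the complex numbers} \label{sec: complex}

This section establishes Theorem \ref{theo: Gaschuetz intro} for $k=\C$. All groups in it are complex algebraic groups, identified with their complex points.

\subsection{Generating tuples}

For a finite dimensional subspace $W$ of $\C[G]$, let $U_W$ be the set of $g\in G^d$ such that no non-zero element of $W$ vanishes on $\langle g\rangle$. If $f_1,\ldots,f_r$ is a basis of $W$, then
$$g\in U_W \iff \det\big(f_i(w_j(g))\big)\neq 0 \text{ for some } w_1,\ldots,w_r\in F.$$
So $U_W$ is Zariski open, and it is defined over any field over which $G$ and $W$ are defined. A tuple generates $G$ if and only if it lies in every $U_W$.

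Let $K\subseteq\C$ be a countable algebraically closed field and let $Z$ be an irreducible variety defined over $K$. A complex point $z$ of $Z$ is \emph{generic over $K$} if $\trdeg(K(z)/K)=\dim Z$. Such points exist, and they lie in every non-empty open subset of $Z$ that is defined over $K$.

\begin{lemma} \label{lemma: generic}
Let $G$ and the irreducible closed subset $Z\subseteq G^d$ be defined over $K$. If some point of $Z$ generates $G$, then so does every point of $Z$ that is generic over $K$.
\end{lemma}
\begin{proof}
If $W$ is defined over $K$, then $U_W\cap Z$ is non-empty, open in $Z$ and defined over $K$. So it contains the generic points. These subspaces $W$ exhaust $\C[G]$.
\end{proof}

The set of generating tuples need not be open, as the multiplicative group shows. The next lemma, needed in Section \ref{sec: marked}, says that the torus $G^o/G^u$ is the only obstruction.

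\begin{lemma} \label{lemma: open}
There is a Zariski open subset $U\subseteq G^d$, containing all generating tuples, such that for every $g\in U$ the group $\langle g\rangle$ contains $G^u$ and meets every component of $G$.
\end{lemma}
\begin{proof}
By Jordan's theorem \cite[Theorem 36.13]{CR62}, a finite subgroup of $\GL_r(\C)$ has an abelian normal subgroup whose index is bounded in terms of $r$. Hence there is an $m\geq1$ such that $m$-th powers commute in every finite subgroup of $\GL_r(\C)$ with $r\leq\dim G$. Let $W\subseteq\C[G]$ be the finite dimensional space spanned by
\begin{enumerate}
\item[(a)] the locally constant functions,
\item[(b)] the polynomials of degree at most $m$ in the matrix coefficients of the adjoint representation,
\item[(c)] the homomorphisms $G^o\to\mathbb{G}_a$, extended by zero to $G$.
\end{enumerate}
Put $U=U_W$. Let $g\in U$ and $L=\langle g\rangle$, so that an element of $W$ vanishing on $L$ vanishes on $G$. By (a), $L$ meets every component of $G$.

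Let $\mathfrak l\subseteq\mathfrak g$ be the Lie algebras of $L$ and $G$. By (b), every $L$-stable subspace of $\mathfrak g$ is $G$-stable. In particular $\mathfrak l$ is an ideal, so $L^o$ acts trivially on $\mathfrak q=\mathfrak g/\mathfrak l$. Thus $L$ acts on $\mathfrak q$ through a finite group, and hence semisimply. Since $L$ and $G$ have the same stable subspaces, $G$ acts semisimply on $\mathfrak q$, and so does its normal subgroup $G^o$. This means that the Lie algebra $\mathfrak q$ is reductive.

For $a,b\in L$, the operators $\Ad(a)^m$ and $\Ad(b)^m$ commute on $\mathfrak q$. Applying (b) first in the variable $a$ and then in the variable $b$, we see that they commute for all $a,b\in G$. Every exponential in $G$ is an $m$-th power, so $[\mathfrak q,\mathfrak q]$ is central in $\mathfrak q$. As $\mathfrak q$ is reductive, it is abelian. Hence $L$ contains $[G^o,G^o]$.

Write $G^o/[G^o,G^o]=T\times V$ with $T$ a torus and $V$ a vector group. By the Jordan decomposition, the image of $L\cap G^o$ is the product of a subgroup of $T$ and a linear subspace of $V$. By (c), this subspace is $V$. So $L$ contains $G^u$.
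\end{proof}

\subsection{The dimension count}

We need one fact about fields of definition. Let $G$ be defined over $K$ and let $L$ be a closed subgroup. Like any subspace of $K[G]\otimes_K\C$, the ideal of $L$ has a smallest field of definition containing $K$ \cite[Chapter II, \S8]{Bou}. Let $E\subseteq\C$ be the algebraic closure of that field. If $b$ generates $L$, then the ideal of $L$ is cut out by the linear forms $f\mapsto f(w(b))$, $w\in F$, which are defined over $K(b)$. So $E$ lies in the algebraic closure of $K(b)$. In particular $E$ is countable, and
\begin{equation} \label{eq: tower}
\trdeg(K(b)/K)=\trdeg(E/K)+\trdeg(E(b)/E)\quad\text{whenever } \langle b\rangle=L.
\end{equation}

\begin{prop} \label{prop: complex}
Let $\phi\colon G\onto H$ be a quotient map of complex algebraic groups with $d(G)\leq d$. Then every generating tuple $h\in H^d$ has a lift that generates $G$.
\end{prop}
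\begin{proof}
Fix a generating tuple $a\in G^d$ and let $N=\ker\phi$. We use induction on $n=\dim N$.

For $n=0$ the classical count applies. A closed subgroup $L$ with $\phi(L)=H$ contains $G^o$, so there are finitely many such subgroups. Let $\nu_h(L)$ be the number of lifts of $h$ that generate $L$. Then $\sum_{L'\leq L}\nu_h(L')=|L\cap N|^d$, where $L'$ runs over the closed subgroups of $L$ that map onto $H$. By induction on $L$, the number $\nu_h(L)$ is the same for all generating tuples $h$. Therefore $\nu_h(G)=\nu_{\phi(a)}(G)>0$.

Let $n>0$. Lifting $h$ to $G/N^o$ first, we may assume that $N$ is connected. Choose a countable algebraically closed field $K\subseteq\C$ over which $G$, $H$, $\phi$, $a$ and $h$ are defined. The fibres of $G^d\to H^d$ over $h$ and over $\phi(a)$ are irreducible of dimension $dn$ and defined over $K$. Let $g$ be a point of the fibre over $h$ that is generic over $K$, and put $L=\langle g\rangle$. Then $\phi(L)=H$.

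Suppose that $L\neq G$. Then $L$ does not contain $N$, so $e=\dim(L\cap N)$ is less than $n$. Let $E$ be the field attached to $L$ above. The fibres of $L^d\to H^d$ over $h$ and over $\phi(a)$ are cosets of $(L\cap N)^d$. Their components have dimension $de$ and are defined over $E$. Since $g$ lies in the first of these fibres,
$$\trdeg(E(g)/E)\leq de.$$
We have $d(L)\leq d$, so the induction hypothesis applies to $L\onto H$. It shows that the second fibre contains a tuple generating $L$. By Lemma \ref{lemma: generic}, applied to $L$ and $E$, this fibre contains a tuple $b$ with $\langle b\rangle=L$ and
$$\trdeg(E(b)/E)=de.$$
Applying \eqref{eq: tower} to $b$ and to $g$, we find
$$\trdeg(K(b)/K)\geq\trdeg(K(g)/K)=dn.$$
So $b$ is generic over $K$ in the fibre of $G^d\to H^d$ over $\phi(a)$. This fibre contains $a$. By Lemma \ref{lemma: generic}, $b$ generates $G$, which contradicts $L\neq G$.
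\end{proof}

\section{Embedding problems for marked proalgebraic groups} \label{sec: marked}

An \emph{embedding problem} for a proalgebraic group $\Gamma$ consists of quotient maps $\phi\colon G\onto H$ and $\beta\colon\Gamma\onto H$, where we always take $G$ to be algebraic. A \emph{lift} of $\beta$ is a morphism $\rho\colon\Gamma\to G$ with $\phi\rho=\beta$. A \emph{solution} is a lift that is a quotient map. The aim of this section is to isolate two conditions under which Proposition \ref{prop: complex} produces solutions over $k$. Except in Theorem \ref{theo: Gaschuetz}, the field $k$ is countable and we fix an embedding $k\subseteq\C$.

\subsection{Marked groups}

\begin{defi}
A \emph{marked group} is a proalgebraic group $\Gamma$ over $k$ with countable coordinate ring, together with a tuple $\gamma\in\Gamma(\C)^d$ that generates $\Gamma_\C$.
\end{defi}

For a morphism $\rho$ from a marked group $\Gamma$ to an algebraic group, we have $\rho(\Gamma)_\C=\langle\rho(\gamma)\rangle$. In particular, $d(G_\C)\leq d$ for every algebraic quotient $G$ of $\Gamma$.

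Let $\Gamma\onto Q$ be a finite quotient. It is surjective on $k$-points, because $\Gamma$ is the limit of a sequence of quotient maps of algebraic groups. We write $\Gamma'$ for its kernel and $F'$ for the kernel of the surjection $F\to Q$ induced by $\gamma$. The group $F'$ is free of finite rank, and its image is dense in the open and closed subgroup $\Gamma'_\C$ of $\Gamma_\C$. Evaluation on $F'$ therefore gives an inclusion
$$\Ch(\Gamma')\subseteq\Hom(F',\C^\times)=\Hom(F',\Z)\otimes\C^\times$$
of $Q$-modules, where $Q$ acts by conjugation. Density also gives the following criterion.
\begin{itemize}
\item[($*$)] A homomorphism $\chi\colon F'\to\C^\times$ lies in $\Ch(\Gamma')$ if some representation of $\Gamma$ over $k$ contains a vector $v\neq0$ with $w(\gamma)v=\chi(w)v$ for all $w\in F'$.
\end{itemize}
Indeed, the line $kv$ is then stable under $\Gamma'$.

\begin{defi} \label{defi: ample}
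A marked group $(\Gamma,\gamma)$ is \emph{ample} if it has the following two properties.
\begin{enumerate}
\item[(A)] For every embedding problem $(\phi,\beta)$, the tuples $\rho(\gamma)$, with $\rho$ a lift of $\beta$, are Zariski dense in $\{g\in G(\C)^d\mid\phi(g)=\beta(\gamma)\}$.
\item[(B)] For every finite quotient $Q$ of $\Gamma$, each simple $\Q[Q]$-module that occurs in $\Hom(F',\Q)$ occurs in $\Ch(\Gamma')\otimes\Q$ with infinite multiplicity.
\end{enumerate}
\end{defi}

\subsection{Solving embedding problems}

\begin{prop} \label{prop: solve}
For an ample marked group $(\Gamma,\gamma)$, every embedding problem with $d(G_\C)\leq d$ has a solution.
\end{prop}
\begin{proof}
Let $N=\ker\phi$ and $N_1=N^o\cap G^u$. We can lift $\beta$ in three steps along
$$G\onto G/N_1\onto G/N^o\onto H,$$
since the hypothesis passes to quotients of $G$. As $(G/N_1)^u=G^u/N_1$, the middle map falls under Case~2 below. The two outer maps fall under Case~1. So it suffices to treat these cases. In both, Proposition \ref{prop: complex} provides a lift $g\in G(\C)^d$ of $\beta(\gamma)$ that generates $G_\C$.

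\medskip

{\bf Case 1:} $N^o\subseteq G^u$. The open set $U\subseteq G(\C)^d$ of Lemma \ref{lemma: open} contains $g$. By (A), there is a lift $\rho$ with $\rho(\gamma)\in U$. The group $\rho(\Gamma)$ contains $G^u$, hence $N^o$, and it maps onto $H$. So it has the same dimension as $G$. It also meets every component of $G$, and therefore equals $G$.

\medskip

{\bf Case 2:} $N$ is connected and $N\cap G^u=1$. Then $N$ embeds into the torus $G^o/G^u$. So $N$ is a torus and the restriction $\Ch(G^o)\to\Ch(N)$ is surjective. Moreover $N$ is central in $G^o$, because $[G^o,N]\subseteq N\cap G^u$. Hence $Q=G/G^o=H/H^o$ acts on $N$. We regard $Q$ as a quotient of $\Gamma$ via $\beta$.

The map $w\mapsto w(g)$ sends $F'$ onto a dense subgroup of $G^o_\C$. It thus embeds the $Q$-module $\Ch(G^o)$ into $\Hom(F',\Z)\otimes\C^\times$. Consequently every simple constituent of $\Ch(N)\otimes\Q$ occurs in $\Hom(F',\Q)$.

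By (A), there exists a lift $\rho$ of $\beta$. It maps $\Gamma'$ into $G^o$, and $M=\rho^*\Ch(G^o)$ is a finitely generated submodule of $\Ch(\Gamma')$. By (B), the $\Q[Q]$-module $\Ch(N)\otimes\Q$ embeds into a complement of $M\otimes\Q$ in $\Ch(\Gamma')\otimes\Q$. As $\Ch(N)$ is a finitely presented $\Z[Q]$-module, a non-zero multiple of this embedding comes from a $Q$-linear map $\lambda^*\colon\Ch(N)\to\Ch(\Gamma')$. This map is dual to a morphism $\lambda\colon\Gamma'\to N$ that is equivariant for conjugation, and by construction
\begin{equation} \label{eq: independent}
\lambda^*\psi\in M\ \Longrightarrow\ \psi=0\qquad\text{for all }\psi\in\Ch(N).
\end{equation}

We twist $\rho$ by the corestriction of $\lambda$. Write $\bar u$ for the image in $Q$ of a point $u$ of $\Gamma$. Choose $r_q\in\Gamma(k)$ above each $q\in Q$, and define a morphism of schemes $z\colon\Gamma\to N$ by
$$z(u)=\prod_{q\in Q}q^{-1}\cdot\lambda\big(r_q\,u\,r_{q\bar u}^{-1}\big).$$
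From $r_quvr_{q\bar u\bar v}^{-1}=(r_qur_{q\bar u}^{-1})(r_{q\bar u}vr_{q\bar u\bar v}^{-1})$ we get $z(uv)=z(u)\,(\bar u\cdot z(v))$. So $\tilde\rho(u)=z(u)\rho(u)$ defines another lift of $\beta$. By equivariance, $z=\lambda^{|Q|}$ on $\Gamma'$.

Let $L=\tilde\rho(\Gamma')$. Since $\beta(\Gamma')=H^o$, we have $LN=G^o$. As $N$ is a central torus, $L$ is normal in $G^o$ and $G^o/L$ is a torus. Let $\chi$ be a character of $G^o$ that is trivial on $L$. Then
$$\rho^*\chi+|Q|\,\lambda^*(\chi|_N)=0\quad\text{in }\Ch(\Gamma').$$
Since $\Ch(N)$ is torsion-free, \eqref{eq: independent} gives $\chi|_N=0$. So $\chi$ is trivial on $LN=G^o$. The torus $G^o/L$ is therefore trivial. The image of $\tilde\rho$ thus contains $N$ and maps onto $H$, so $\tilde\rho$ is a solution.
\end{proof}

\subsection{Free proalgebraic groups}

The \emph{free proalgebraic group} $\Gamma_d$ on $d$ generators is the proalgebraic completion of $F$ over $k$. It has a generating tuple $\gamma\in\Gamma_d(k)^d$ such that $\rho\mapsto\rho(\gamma)$ is a bijection $\Hom(\Gamma_d,G)\to G(k)^d$ for every $G$. Its coordinate ring consists of the matrix coefficients of the finite dimensional representations of $F$ over $k$, so it is countable. Thus $(\Gamma_d,\gamma)$ is a marked group.

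Morphisms from the free proalgebraic group on a countably infinite set to an algebraic group $G$ correspond to sequences in $G(k)$ with almost all terms equal to $1$ \cite{Wib20}. That free group is therefore $\Gamma_\infty=\varprojlim\Gamma_d$, where $\Gamma_{d+1}\onto\Gamma_d$ kills the last generator.

\begin{lemma} \label{lemma: free ample}
The marked group $(\Gamma_d,\gamma)$ is ample.
\end{lemma}
\begin{proof}
The variety in (A) is defined over $k$, and the tuples $\rho(\gamma)$ are its $k$-points. These are dense.

For $\chi\colon F'\to k^\times$, apply ($*$) to the representation of $F$ induced from $\chi$. This shows that $\Ch(\Gamma_d')$ contains $\Hom(F',\Z)\otimes k^\times$. Since $k^\times\otimes\Q$ has infinite dimension, (B) follows.
\end{proof}

\begin{theo} \label{theo: Gaschuetz}
Let $k$ be of any cardinality and let $\phi\colon G\onto H$ be a quotient map of algebraic groups over $k$ with $d(G)\leq d$. Then every generating tuple $h\in H(k)^d$ has a lift that generates $G$.
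\end{theo}
\begin{proof}
The map $\phi$, the tuple $h$ and a generating $d$-tuple of $G$ are defined over a countable algebraically closed subfield. So we may assume that $k$ is a countable subfield of $\C$, and then $d(G_\C)\leq d$. Define $\beta\colon\Gamma_d\onto H$ by $\beta(\gamma)=h$. By Lemma \ref{lemma: free ample} and Proposition \ref{prop: solve}, the embedding problem $(\phi,\beta)$ has a solution $\rho$. The tuple $\rho(\gamma)$ is the required lift.
\end{proof}

To recognize free groups we use Iwasawa's back-and-forth argument.

\begin{lemma} \label{lemma: back and forth}
Let $\mathcal G$ be a class of algebraic groups. Let $\Gamma$ and $\Delta$ be proalgebraic groups with countable coordinate rings, all of whose algebraic quotients lie in $\mathcal G$. If every embedding problem for $\Gamma$ or for $\Delta$ with $G\in\mathcal G$ has a solution, then $\Gamma\cong\Delta$.
\end{lemma}
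\begin{proof}
Let $\theta$ be an isomorphism from a finitely generated Hopf subalgebra $R$ of $k[\Gamma]$ onto a Hopf subalgebra of $k[\Delta]$. Any given $f\in k[\Gamma]$ lies in a finitely generated Hopf subalgebra $R_1\supseteq R$. A solution of the embedding problem $(\Spec R_1\onto\Spec R,\ \Delta\onto\Spec R)$ extends $\theta$ to an embedding $R_1\to k[\Delta]$. By symmetry, $\theta$ can also be extended so that its image contains a given element of $k[\Delta]$. Start with $R=k$ and alternate the two steps along enumerations of $k[\Gamma]$ and $k[\Delta]$. The union of the resulting maps is an isomorphism of Hopf algebras.
\end{proof}

\section{Regular singular differential equations} \label{sec: regsing}

It remains to show that monodromy makes $\Gamma_S$ an ample marked group. Until Section \ref{subsec: main}, the set $S\subseteq\PP^1(k)$ is finite with $d+1$ elements.

\subsection{Monodromy} \label{subsec: monodromy}

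We first collect the standard facts that we need. General references are \cite{Del70} and \cite[Chapters 2, 5 and 6]{PS03}. After a M\"obius transformation we may assume that $\infty\in S$ and $0\notin S$. Let $X=\PP^1\smallsetminus S$ and let $\cO$ be its coordinate ring, a principal ideal domain.

Differential modules over $k(x)$ without singularities outside $S$ are the same as vector bundles with connection on $X$. They are given by equations $y'=Ay$ with $A\in\cO^{n\times n}$. At $s\in S$, use the local parameter $t=x-s$, or $t=1/x$ if $s=\infty$. The equation is \emph{regular singular} if for each $s\in S$ there is a $T_s\in\GL_n(k((t)))$ with
\begin{equation} \label{eq: gauge}
\tfrac{dx}{dt}\,T_sAT_s^{-1}+\tfrac{dT_s}{dt}\,T_s^{-1}\in t^{-1}k[[t]]^{n\times n}.
\end{equation}
Equivalently, the module has at each $s$ a lattice that is stable under $t\frac{d}{dt}$. Truncating $T_s$ at a high order multiplies it on the left by an element of $\GL_n(k[[t]])$, which preserves \eqref{eq: gauge}. So we always take the entries of $T_s$ to be Laurent polynomials.

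The regular singular connections on $X$ form a tannakian category. The fibre at $0$ identifies it with the category of representations of $\Gamma_S$. The image of the representation attached to an equation is the differential Galois group of that equation.

Now let $k\subseteq\C$ be countable and put $\cO_\C=\cO\otimes_k\C$. Identify $F$ with $\pi_1(X(\C),0)$, composing loops so that parallel transport is a homomorphism. For $A\in\cO_\C^{n\times n}$, let $\mu(A)\in\GL_n(\C)^d$ be the monodromy of $y'=Ay$ on the fibre at $0$ along the generators of $F$. We use three classical theorems.
\begin{enumerate}
\item[(i)] (Riemann-Hilbert correspondence, \cite[Theorem 6.15]{PS03}.) Monodromy is an equivalence of tensor categories from regular singular connections on $X_\C$ to finite dimensional complex representations of $F$.
\item[(ii)] (Schlesinger, \cite[Theorem 5.8]{PS03}.) The monodromy group of a regular singular equation over $\C(x)$ is Zariski dense in its differential Galois group.
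\item[(iii)] (See \cite[Lemma 5.2]{BHHW21}.) For any extension $k_1\subseteq k_2$ of algebraically closed fields of characteristic zero, an equation with differential Galois group $G$ over $k_1(x)$ has differential Galois group $G_{k_2}$ over $k_2(x)$.
\end{enumerate}
Monodromy acts on the complexified fibre functor by tensor automorphisms, so the generators of $F$ give a tuple $\gamma\in\Gamma_S(\C)^d$. The representation $\rho$ attached to $y'=Ay$ satisfies $\rho(\gamma)=\mu(A)$. By (ii) and (iii), $\gamma$ generates $(\Gamma_S)_\C$. There are only countably many equations over $k(x)$, so $k[\Gamma_S]$ is countable. Thus $(\Gamma_S,\gamma)$ is a marked group.

\subsection{Approximation}

The specializations in the next proof only have to keep the monodromy inside $G$. They need not preserve the differential Galois group.

\begin{lemma} \label{lemma: A}
The marked group $(\Gamma_S,\gamma)$ satisfies {\rm (A)}.
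\end{lemma}
\begin{proof}
Let $g\in G(\C)^d$ be a lift of $\beta(\gamma)$. We show that $g$ is a limit of tuples $\rho(\gamma)$ in the ordinary topology.

Choose embeddings $H\leq\GL_m$ and $G\leq\GL_n$ over $k$. Use them to view $G$ as a subgroup of $P=\GL_m\times\GL_n$, so that $\phi$ is the first projection. By Chevalley's theorem, $G$ is the stabilizer of a line $ke$ in some representation $\sigma\colon P\to\GL(V)$ over $k$.

The representation $\beta$ is attached to a regular singular equation with matrix $A_1\in\cO^{m\times m}$. By (i), the second component of $g$ is the monodromy of a regular singular equation with matrix $A_2\in\cO_\C^{n\times n}$. The block diagonal matrix $A=(A_1,A_2)$ then satisfies $\mu(A)=g$. Choose Laurent polynomial matrices $T_s$ over $\C$ that satisfy \eqref{eq: gauge} for $A_2$.

If $Y$ is the local fundamental matrix of $y'=Ay$ with $Y(0)=1$, then $\sigma(Y)$ is a fundamental matrix of $y'=d\sigma(A)y$. So the latter equation has monodromy $\sigma(g)$. It is regular singular, since $\sigma$ arises from the standard representation by sums, tensor products, duals and subquotients. As $\sigma(g)$ preserves $\C e$, this line is by (i) the fibre of a subconnection of rank one. Line bundles on $X_\C$ are trivial, so there are $v\in V\otimes\cO_\C$ and $a\in\cO_\C$ with
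\begin{equation} \label{eq: line}
v'=d\sigma(A)v+av,\qquad v(0)=e.
\end{equation}
Conversely, any such relation forces the monodromy to preserve $\C e$, because $\exp(-\int_0^x a)\,v$ is the solution with initial value $e$.

Choose a finitely generated $k$-subalgebra $B\subseteq\C$ such that $A_2$, $v$ and $a$ have entries in $\cO\otimes_kB$. We also let $B$ contain the coefficients of each $T_s$ and the inverse of the lowest coefficient of $\det T_s$, so that $T_s\in\GL_n(B((t)))$. For $c\in\Hom_k(B,\C)$, put $A^c=(A_1,A_2^c)$, where $c$ is applied to the coefficients. Applying $c$ to \eqref{eq: gauge} shows that $y'=A^cy$ is regular singular. Applying $c$ to \eqref{eq: line} shows that $\mu(A^c)\in G(\C)^d$.

If $c$ takes values in $k$, then $A^c$ defines a morphism $\rho_c\colon\Gamma_S\to P$ with first component $\beta$ and with $\rho_c(\gamma)=\mu(A^c)$. Since $\gamma$ generates, $\rho_c$ maps into $G$. So $\rho_c$ is a lift of $\beta$.

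Solutions of differential equations depend continuously on parameters, so $c\mapsto\mu(A^c)$ is continuous. Its value at the inclusion $B\subseteq\C$ is $g$. It therefore suffices to approximate the inclusion by $k$-valued points. After inverting one more element, we may assume that $B$ is \'etale over a polynomial ring over $k$ in $r$ variables. Then $\Hom_k(B,\C)\to\C^r$ is a local homeomorphism. The points above $k^r$ are $k$-valued because $k$ is algebraically closed, and $k^r$ is dense in $\C^r$ because $k$ contains $\Q(i)$.
\end{proof}

\subsection{Characters from periods}

\begin{lemma} \label{lemma: B}
The marked group $(\Gamma_S,\gamma)$ satisfies {\rm (B)}.
\end{lemma}
\begin{proof}
Let $Q$ be a finite quotient of $\Gamma_S$ with kernel $\Gamma'$. By Riemann's existence theorem, the finite Galois covering of $X(\C)$ belonging to $F'$ is algebraic. Together with its automorphisms it is defined over $k$ \cite[Section 4.6]{Sza09}. Denote it by $\pi\colon C\to X$, and let $p\in C(k)$ be a point above $0$. Then $F'=\pi_1(C(\C),p)$, and $Q$ acts on $\Hom(F',\C)=H^1(C(\C),\C)$ through deck transformations.

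Let $\overline C$ be the smooth completion of $C$. Let $\Omega$ be the $k$-vector space of differentials on $\overline C$ that are regular on $C$ and have at most simple poles elsewhere. The period maps $w\mapsto\int_w\omega$, for $\omega\in\Omega$, form a $Q$-stable $k$-subspace $\Pi$ of $\Hom(F',\C)$.

For $\omega\in\Omega$, the direct image $\pi_*(\cO_C,d-\omega)$ is a connection on $X$ defined over $k$. It is regular singular. Indeed, $dt/t$ has a simple pole at every point above $s\in S$, so the functions regular at those points form a lattice that is stable under $f\mapsto(df-f\omega)/(dt/t)$. The fibre of this connection at $0$ is the space of functions on $\pi^{-1}(0)$. Transport along $w\in F'$ multiplies the indicator function of $p$ by $\exp\int_w\omega$. By ($*$), the module $\Ch(\Gamma')$ therefore contains
$$\exp(\Pi)\cong\Pi/\Lambda,\qquad\text{where }\Lambda=\Pi\cap\Hom(F',2\pi i\Z)\text{ is finitely generated.}$$

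The space $\Pi$ and its complex conjugate together span $H^1(C(\C),\C)$ over $\C$. This follows from two classical facts on compact Riemann surfaces \cite[\S\S17--19]{For81}. First, any residues with sum zero at the points of $\overline C\smallsetminus C$ are attained by an element of $\Omega\otimes_k\C$. So modulo $\C\Pi$, every class comes from $H^1(\overline C(\C),\C)$. Second, the latter space is spanned by the holomorphic differentials and their conjugates.

Now let $\varepsilon\in\Q[Q]$ be the central idempotent of a simple module that occurs in $\Hom(F',\Q)$. It does not annihilate $H^1(C(\C),\C)$, and it commutes with complex conjugation. So $\varepsilon\Pi\neq0$. Being a non-zero $k$-vector space, $\varepsilon\Pi$ has infinite dimension over $\Q$. Since $\Lambda$ has finite rank, $\varepsilon\big((\Pi/\Lambda)\otimes\Q\big)$ has infinite dimension too. This is (B).
\end{proof}

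\subsection{Proof of the main results} \label{subsec: main}

\begin{theo} \label{theo: free}
If $k$ is countable and $S\subseteq\PP^1(k)$ is non-empty, then $\Gamma_S$ is isomorphic to the free proalgebraic group on a set of cardinality $|S|-1$.
\end{theo}
\begin{proof}
Embed $k$ into $\C$. First let $|S|=d+1$ be finite. By Lemmas \ref{lemma: free ample}, \ref{lemma: A} and \ref{lemma: B}, both $\Gamma_d$ and $\Gamma_S$ are ample marked groups. Let $\mathcal G$ be the class of algebraic groups $G$ over $k$ with $d(G_\C)\leq d$. It contains all algebraic quotients of both groups. By Proposition \ref{prop: solve} and Lemma \ref{lemma: back and forth}, we get $\Gamma_S\cong\Gamma_d$.

Now let $S$ be infinite. Enumerate $S$ and let $S_d$ consist of its first $d+1$ points. An equation has finitely many singularities, so $\Gamma_S=\varprojlim\Gamma_{S_d}$. Thus each of $\Gamma_S$ and $\Gamma_\infty$ is the limit of a sequence of quotient maps whose $d$-th group is isomorphic to $\Gamma_d$. In particular, both have countable coordinate rings. Consider an embedding problem $(G\onto H,\beta)$ for either group. For large $d$, the map $\beta$ factors through the $d$-th group of the sequence and $d(G_\C)\leq d$. So Proposition \ref{prop: solve} provides a solution. Lemma \ref{lemma: back and forth}, applied to the class of all algebraic groups, gives $\Gamma_S\cong\Gamma_\infty$.
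\end{proof}

An embedding problem involves only finitely many constants, so it can be solved over any base field.

\begin{theo} \label{theo: embedding}
Let $k$ be of any cardinality and let $S\subseteq\PP^1(k)$ have $d+1$ elements. Then every embedding problem $(\phi\colon G\onto H,\ \beta\colon\Gamma_S\onto H)$ with $d(G)\leq d$ has a solution.
\end{theo}
\begin{proof}
Normalize $S$ as in Section \ref{subsec: monodromy} and embed $H$ into some $\GL_m$. Then $\beta$ is attached to a regular singular equation $y'=Ay$. Choose a countable algebraically closed subfield $k_0\subseteq k$ over which $S$, $A$, the matrices $T_s$, the subgroup $H\leq\GL_m$, the map $\phi$ and a generating $d$-tuple of $G$ are defined. Write $\phi_0\colon G_0\onto H_0$ for the model of $\phi$, and $\Delta$ for the group $\Gamma_S$ formed over $k_0$.

Extension of scalars of connections induces a morphism $\tau\colon\Gamma_S\to\Delta_k$, which is a quotient map by (iii). The matrix $A$ defines a representation $\beta_0$ of $\Delta$ with $\beta=(\beta_0)_k\,\tau$, so $\beta_0$ has image $H_0$. Embed $k_0$ into $\C$. By Lemmas \ref{lemma: A} and \ref{lemma: B} and Proposition \ref{prop: solve}, the embedding problem $(\phi_0,\beta_0)$ has a solution $\rho_0$. Then $(\rho_0)_k\,\tau$ is a solution of $(\phi,\beta)$.
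\end{proof}

\end{document}
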